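\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\La}{\Lambda}
\newcommand{\tb}{\widetilde{\beta}}
\allowdisplaybreaks

\begin{document}

\title{Quadratic forms for which the singular series is exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a positive definite integral quadratic form in $m$ variables \emph{exact} if all its representation numbers equal Siegel's weighted averages. For $m\ge4$ this means that the formula given by the singular series has no error term, or equivalently that the theta series is an Eisenstein series. It is classical that the sum of $m$ squares is exact if and only if $m\le 8$. We prove that an exact form in $m$ variables exists if and only if
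$$m\le 16\quad\text{and}\quad m\ne 11,13.$$
We also prove that there are only finitely many classes of primitive exact forms in three or more variables. More generally, the number of newforms without complex multiplication that occur in the theta series of a primitive form in at least four variables tends to infinity, effectively and uniformly in $m$. Finally, a weighted sum of triangular numbers whose generating function is an Eisenstein series has at most eight terms.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\La$ be a lattice of rank $m\ge1$ with a positive definite quadratic form $Q:\La\to\zz$, and put $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. Let $\Delta$ and $\La^\#$ be the determinant and the dual of $\La$ with respect to this pairing. The \emph{level} $N$ is the least positive integer with $NQ(\La^\#)\subset\zz$. It has the same prime factors as $\Delta$, and $\Delta\mid N^m$. We say that $\La$ is \emph{primitive} if the values of $Q$ generate $\zz$. For $n\ge 0$ let
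$$r_\La(n):=\#\{x\in\La;\ Q(x)=n\},\qquad
\rho_\La(n):=\frac{\sum_{\La'}r_{\La'}(n)/|\mathrm{Aut}\,\La'|}{\sum_{\La'}1/|\mathrm{Aut}\,\La'|},$$
where $\La'$ runs over the classes in the genus of $\La$. With $e(z)=e^{2\pi iz}$, the generating functions are $\theta_\La(z)=\sum r_\La(n)e(nz)$ and $\cE_\La(z)=\sum\rho_\La(n)e(nz)$.

By Siegel's theorem \cite{Siegel}, for $m\ge4$ the series $\cE_\La$ is the Eisenstein component of $\theta_\La$, and for $n\geq1$
\begin{equation}\label{siegel}
\rho_\La(n)=C_m\frac{n^{m/2-1}}{\sqrt\Delta}\prod_p\beta_p(n),\qquad C_m:=\frac{(2\pi)^{m/2}}{\Gamma(m/2)}.
\end{equation}
The product is the singular series. It converges absolutely, and its factors are
$$\beta_p(n):=\lim_{j\to\infty}p^{j(1-m)}\#\{x\in\La/p^j\La;\ Q(x)\equiv n \bmod{p^j}\}.$$
We call $\La$ \emph{exact} if $r_\La(n)=\rho_\La(n)$ for all $n$. For even $m\ge4$ the exact lattices are those whose representation numbers are given by divisor sums, as in Jacobi's four square theorem. This paper asks how far such formulas extend.

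The answer is known for sums of squares. The sum of $m$ squares is exact for $m\le8$ (see Hardy \cite{Hardy} for $5\le m\le 8$), and Rankin \cite{Rankin} proved that it is not exact for any $m>8$. Varma \cite{Varma} also allowed cusp forms with complex multiplication (CM), and showed that for even $m$ the only further case is Liouville's formula for ten squares. The number eight appears again in the identities between sums of triangular numbers and sums of squares studied by Bateman, Datskovsky and Knopp \cite{BDK} and by Akbary and Aygin \cite{AA}. The latter authors treat an even number of variables with coefficients $1$ and $3$. Their identities stop at eight variables, and beyond that point only relations between Eisenstein components remain. Aygin \cite{Aygin} has computed the Eisenstein component for every form of even rank $m\ge4$.

For general forms, the standard source of exact lattices is class number one. Watson \cite{W63} proved that this forces $m\le10$, and Lorch and Kirschmer \cite{LK} completed the finite list of primitive examples with $m\ge3$. Exactness is a weaker condition, however. An exact lattice can share its genus with other classes, so lower bounds for the class number do not restrict it. We know of no earlier bound on the rank of an exact lattice. Our main result determines the possible ranks.

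\begin{theorem}\label{main}
An exact lattice of rank $m$ exists if and only if
$$m\in\{1,2,\dots,10\}\cup\{12,14,15,16\}.$$
\end{theorem}

\begin{remarks}
(i) The new part of the theorem is non-existence, which holds with no restriction on the level or on the shape of the form. The examples are classical lattices: $\zz^m$ for $m\le 8$, and the root lattices
$$A_1\oplus E_8,\quad A_2\oplus E_8,\quad D_{12},\quad E_6\oplus E_8,\quad E_7\oplus E_8,\quad E_8\oplus E_8,$$
scaled so that $Q=1$ on roots. For instance, writing $\chi_D$ for the Kronecker symbol $\left(\frac D\cdot\right)$,
$$r_{E_6\oplus E_8}(n)=\frac37\sum_{d\mid n}\bigl(729\chi_{-3}(n/d)-\chi_{-3}(d)\bigr)d^6\qquad(n\ge1).$$

(ii) In each of these examples the whole genus is exact. Hence a genus in which all lattices have the same theta series exists precisely in the ranks listed in Theorem \ref{main}.
\end{remarks}

Our second result measures how far a lattice is from being exact. Let $m\ge4$, and decompose the cusp form $\theta_\La-\cE_\La$ into simultaneous eigenspaces of the Hecke operators at the primes not dividing $2N$. Each eigenspace belongs to a newform of level dividing $N$. This newform has weight $m/2$ if $m$ is even. If $m$ is odd it has weight $m-1$ and is given by the Shimura correspondence \cite{Sh73,Niwa}. Let $\nu(\La)$ be the number of newforms without CM whose component in $\theta_\La-\cE_\La$ is non-zero.

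\begin{theorem}\label{newforms}
There are effectively computable absolute constants $c_1,c_2>0$ such that every primitive lattice $\La$ of rank $m\ge4$ and level $N$ satisfies
$$(c_1\log 3N)^{\nu(\La)}\ge c_2\,m^{1/2}N^{1/10}.$$
\end{theorem}

\begin{corollary}\label{finite}
Counting primitive lattices up to isometry, and all ranks together, we have the following.
\begin{itemize}
\item[(i)] For each $\nu_0$, only finitely many lattices of rank at least $4$ have $\nu(\La)\le\nu_0$.
\item[(ii)] Only finitely many lattices of rank at least $3$ are exact.
\item[(iii)] For all but finitely many lattices of even rank at least $4$, the set of $n$ with $r_\La(n)\ne\rho_\La(n)$ has positive lower density.
\end{itemize}
\end{corollary}

In particular, only finitely many primitive forms of even rank at least $4$ have an elementary formula in the sense of \cite{Varma}. We do not list the exceptions.

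For triangular numbers the sharp bound is eight. Given positive integers $\mathbf a=(a_1,\dots,a_m)$, let $N^*(\mathbf a;n)$ be the number of solutions of $\sum a_ix_i^2=n$ in odd integers. Then $N^*(\mathbf a;8n+\sum a_i)$ counts the integer solutions of $\sum a_iy_i(y_i-1)/2=n$.

\begin{theorem}\label{triangular}
If the modular form $\sum_n N^*(\mathbf a;n)e(nz)$ is an Eisenstein series, then $m\le8$.
\end{theorem}

Legendre's formula for eight triangular numbers (see \cite{ORW}) shows that $m=8$ occurs.

The proof of Theorem \ref{main} uses the fact that the numbers $\rho_\La(n)$, $n\ge1$, of an exact lattice are even integers. We first use their size. After applying Watson's transformation \cite{W62} and partial duality (see \cite{Queb}), we may assume that $m\le33$ and that $\Delta$ has no prime factor greater than $7$. We then use their denominators. The singular part of $\beta_p(n)$ as $n\to0$ in $\zz_p$ is essentially independent of the lattice. This lets us show that the local densities cannot cancel the numerator of a Bernoulli number, an obstruction familiar in level one from the prime $691$. In the ranks $11$, $20$ and $28$ the relevant numerator is $1$, and the contradiction comes instead from a prime at which the quadratic space is not split.

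Section \ref{local} contains the local computations, and Section \ref{transform} contains the two transformations. Theorems \ref{main}, \ref{newforms} and \ref{triangular} are proved in Sections \ref{pmain}, \ref{pnew} and \ref{ptri}.

\section{Local densities}\label{local}

In this section $m\ge4$ and $p$ is a prime. We write $v_p$ and $|\cdot|_p$ for the $p$-adic valuation and absolute value. Let $e_p$ be the character of $\qq_p$ that agrees with $e$ on $\zz[1/p]$. Put $\La_p=\La\otimes\zz_p$ and $V_p=\La\otimes\qq_p$, and give $\La_p$ and $\zz_p$ measure $1$.

The function $\beta_p$ is defined on $\zz_p\setminus\{0\}$ and is the density of the image under $Q$ of the measure on $\La_p$. It takes values in $\zz[1/p]$, it is positive at every non-zero value of $Q$ on $\La_p$, and $\beta_p(u^2n)=\beta_p(n)$ for units $u$. Put $G(x)=\int_{\La_p}e_p(xQ(v))\,dv$. Then
\begin{equation}\label{fourier}
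G(x)=1+\int_{\zz_p}\beta_p(n)\bigl(e_p(xn)-1\bigr)dn,\qquad \beta_p(n)=\int_{\qq_p}G(x)e_p(-xn)\,dx.
\end{equation}
The first integrand is locally constant and vanishes near $0$, so the first integral is a finite sum.

Let $\mathcal R$ be the radical of $\langle\,,\rangle$ on $\La/p\La$, and let $s_p$ be its codimension. For odd $p$ the form $Q$ vanishes on $\mathcal R$. We say that $\La$ is \emph{smooth at $p$} if $Q$ has a zero in $\La/p\La$ outside $\mathcal R$. In that case $\La_p$ contains a unimodular hyperbolic plane by Hensel's lemma, so $s_p\ge2$ and $\beta_p(n)>0$ for all $n$.

\begin{lemma}\label{basic}
{\rm (i)} If $m\ge5$, then for every set $T$ of primes and every $n\geq1$,
$$\prod_{p\in T}|\Delta|_p^{1/2}\beta_p(n)\le Z_m:=\frac{\zeta(m/2-1)}{\zeta(m/2)}.$$

{\rm (ii)} Suppose that $\La$ is primitive, that $Q$ vanishes on $\mathcal R$, and that $n\in\zz_p^\times$. If $s_p=1$, then $\beta_p(n)$ is $2$ on one square class of units and $0$ on the other. If $s_p\ge2$, then $\beta_p(n)=1\pm p^{-\lfloor s_p/2\rfloor}$. For even $s_p$ the sign is negative if and only if $(\La/p\La)/\mathcal R$ is hyperbolic.
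\end{lemma}

\begin{proof}
(i) We have $|G(x)|^2=\iint e_p(xQ(v)+x\langle v,w\rangle)\,dw\,dv$. This is at most the measure of $x^{-1}\La_p^\#$, which is $|x|_p^{-m}|\Delta|_p^{-1}$. Hence \eqref{fourier} gives
$$|\Delta|_p^{1/2}\beta_p(n)\le1+\sum_{j\ge1}(p^j-p^{j-1})p^{-jm/2},$$
and the right side is the Euler factor of $Z_m$.

(ii) Every solution of $Q(x)\equiv n \pmod p$ is non-singular. The assertion is therefore the usual count of points on a quadric over $\mathbb F_p$.
\end{proof}

We recall some results of Weil \cite{Weil}. For all sufficiently large $|x|_p$,
\begin{equation}\label{weil}
G(x)=\gamma_p(xV_p)\,|\Delta|_p^{-1/2}|x|_p^{-m/2},
\end{equation}
where $xV_p$ is $V_p$ with the form $xQ$, and the Weil index $\gamma_p$ is a character of the Witt group of $\qq_p$. If $W$ has dimension $2k$ and discriminant $d=(-1)^k\det W$, then $\gamma_p(xW)=(d,x)_p\gamma_p(W)$, where $(\,,)_p$ is the Hilbert symbol. If $d$ is a square, then $\gamma_p(W)$ is $1$ when $W$ is hyperbolic and $-1$ otherwise. For a positive definite space over $\qq$ of dimension $4$ modulo $8$, Weil's reciprocity law gives $\prod_p\gamma_p=-1$.

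We call $V_p$ \emph{split} if its Witt index is $\lfloor m/2\rfloor$. Put $h_p=1$ in that case and $h_p=-1$ otherwise. If $m=2\lambda+1$, put
$$\kappa:=(-1)^\lambda2\Delta.$$
Then $V_p$ is the orthogonal sum of the form $\kappa z^2$ and a space $W$ of square discriminant, and $h_p=\gamma_p(W)$.

\begin{lemma}\label{nonsplit}
Suppose that $m=11$, or that $m\equiv4\pmod 8$ and $\Delta$ is a square. Then $h_p=-1$ for some $p\mid2\Delta$.
\end{lemma}

\begin{proof}
Apply the reciprocity law to $Q\perp(-\kappa z^2)$ in the first case and to $Q$ in the second. This form is positive definite, and its Weil index at $p$ is $h_p$. Finally, $h_p=1$ for $p\nmid2\Delta$.
\end{proof}

The next two lemmas describe $\beta_p$ near $0$. If $m=2k$, let $\chi$ be the primitive Dirichlet character attached to $\qq(\sqrt{(-1)^k\Delta})$, let $f$ be its conductor, and put $\psi_p(x)=((-1)^k\Delta,x)_p$.

\begin{lemma}\label{evenlocal}
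Let $m=2k$. There are real constants $A_p$ and $B_p$ such that
$\beta_p(n)=A_p+B_p\psi_p(n)|n|_p^{k-1}$ for all sufficiently small $|n|_p$, and
$$B_p=\pm|\Delta|_p^{-1/2}|f|_p^{k-1/2}\,\frac{1-\chi(p)p^{-k}}{1-\chi(p)p^{k-1}}.$$
\end{lemma}

\begin{proof}
Choose a power $R$ of $p$ such that \eqref{weil} holds for $|x|_p>R$. For small $n$, the range $|x|_p\le R$ contributes a constant to the second integral in \eqref{fourier}. With $y=-xn$, the rest equals
$$\gamma_p(V_p)|\Delta|_p^{-1/2}\psi_p(-n)|n|_p^{k-1}\int_{|y|_p>R|n|_p}\psi_p(y)|y|_p^{-k}e_p(y)\,dy.$$
If $p\mid f$, only the shell $|y|_p=|f|_p^{-1}$ contributes to the integral, and it gives a Gauss sum of absolute value $|f|_p^{k-1/2}$. If $p\nmid f$ and $R|n|_p=p^{-J}$, the integral is
$$\Bigl(1-\frac1p\Bigr)\sum_{j=0}^{J-1}(\chi(p)p^{k-1})^j-\chi(p)p^{-k}
=\frac{1-\chi(p)p^{-k}-(1-p^{-1})(\chi(p)p^{k-1})^J}{1-\chi(p)p^{k-1}}.$$
The term involving $J$ becomes constant on multiplication by $\psi_p(-n)|n|_p^{k-1}$. The constants are real because $\beta_p$ is real.
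\end{proof}

If $m=2\lambda+1$, let $\eta=\eta_p(n)$ be $1$, $-1$ or $0$ according as the extension $\qq_p(\sqrt{\kappa n})/\qq_p$ is trivial, unramified quadratic, or ramified. Put
$$\tb_p(n):=\beta_p(n)\frac{1-\eta p^{-\lambda}}{1-p^{-2\lambda}}.$$

\begin{lemma}\label{oddlocal}
Let $m=2\lambda+1$. For all sufficiently small $|n|_p$ we have
$$\tb_p(p^2n)-\tb_p(n)\in\pm p^{\zz}\,(1-\eta p^{\lambda-1}).$$
Consequently, given a square class of $\qq_p^\times$ with invariant $\eta$ and a prime $\ell\nmid p(1-\eta p^{\lambda-1})$, some $n\in\zz_p$ in that class has $v_\ell(\tb_p(n))\le0$.
\end{lemma}

\begin{proof}
Let $G^0$ and $\beta^0$ belong to the form $x_1y_1+\dots+x_\lambda y_\lambda+z^2$ over $\zz_p$. By \eqref{weil},
\begin{equation}\label{model}
G(x)=h_p\,|2\kappa^\lambda|_p\,G^0(\kappa x)\qquad\text{for large }|x|_p.
\end{equation}
So $\beta_p(n)-h_p|2\kappa^{\lambda-1}|_p\,\beta^0(n/\kappa)$ is constant near $0$, by \eqref{fourier}. It therefore suffices to treat $\beta^0$, with $\eta$ defined by $\qq_p(\sqrt n)$.

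Put $t=p^{-\lambda}$. The model form has $p^{2\lambda}-1$ non-trivial zeros modulo $p$, all non-singular. Separating primitive from imprimitive vectors gives
$$\beta^0(p^2n)=1-t^2+pt^2\beta^0(n).$$
Hence $d(n):=\beta^0(p^2n)-\beta^0(n)$ satisfies $d(p^2n)=pt^2d(n)$, and we may assume $v_p(n)\le1$. In that case we have
$$\begin{array}{l|l|l}
&\beta^0(n)&d(n)\\ \hline
\eta=0&1-t^2&pt^2(1-t^2)\\
\eta\ne0,\ p\ne2&1+\eta t&-\eta t(1+\eta t)(1-\eta pt)\\
\eta\ne0,\ p=2&1-t^2+2t^2(1+\eta t)&-2\eta t^3(1+\eta t)(1-\eta pt).
\end{array}$$
For odd $p$ the middle column is a count modulo $p$. For $p=2$, the vectors with some $x_i$ or $y_i$ odd contribute $1-t^2$. The others contribute only if $n\equiv1\pmod4$, and they lead to the non-singular equation $\sum x_i'y_i'+z'^2+z'=(n-1)/4$, which has density $1+\eta t$. The lemma follows from the last column.
\end{proof}

\section{Two transformations}\label{transform}

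The first transformation is due to Watson \cite{W62}.

\begin{lemma}\label{watson}
If there is an exact lattice of rank $m\ge5$, then there is one of rank $m$ that is smooth at every prime, and hence primitive.
\end{lemma}

\begin{proof}
Take an exact $\La$ of rank $m$ with $\Delta$ minimal, and suppose that it is not smooth at $p$. Since $Q$ is additive on $\mathcal R$, the set $K=\{x\in\La;\ p\mid Q(x)\}$ is a sublattice. The form induced on $\La/K$ is anisotropic, so $[\La:K]\le p^2$. Give $K$ the integral form $Q/p$. Its determinant is $[\La:K]^2p^{-m}\Delta<\Delta$, and $r_K(n)=r_\La(pn)$.

The density of $K$ at $n$ is $[\La:K]p^{-1}\beta_p(pn)$ at the prime $p$, and is $\beta_q(pn)$ at each prime $q\ne p$. So $\rho_K(n)=\rho_\La(pn)$ by \eqref{siegel}. Thus $K$ is exact, contrary to minimality.
\end{proof}

Now let $\La$ be primitive, and let $M\mid N$ with $\gcd(M,N/M)=1$. The \emph{partial dual} $\La^{(M)}$ is $\La^\#\cap M^{-1}\La$ with the form $MQ$. Its underlying lattice at $p$ is $\La_p^\#$ if $p\mid M$ and $\La_p$ otherwise. It is integral and primitive of level $N$. The valuation of its determinant at $p$ is
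\begin{equation}\label{dualdet}
m\,v_p(N)-v_p(\Delta)\ \text{ if }p\mid M,\qquad v_p(\Delta)\ \text{ if }p\nmid M.
\end{equation}
The construction is an involution up to isometry. It therefore gives a bijection between the two genera that preserves automorphism groups.

Let $I(\La)$ be the ideal of integers $t$ for which $t\cE_\La$ is an integral linear combination of theta series of lattices in the genus of $\La$. Note that $t\rho_\La(n)\in\zz$ for $t\in I(\La)$.

\begin{lemma}\label{dual}
We have $I(\La)=I(\La^{(M)})$. If $\La$ is exact, then so is $\La^{(M)}$.
\end{lemma}

\begin{proof}
We use the Atkin--Lehner identity (compare \cite{Queb}), and derive it so as to include odd rank. Put $c=N/M$ and choose $a,b$ with $aM-bc=1$. Poisson summation gives
$$\theta_\La\Bigl(\frac{az+b}{cz+M}\Bigr)=\Delta^{-1/2}\Bigl(\frac{cz+M}{ic}\Bigr)^{m/2}\sum_{y\in\La^\#}\Phi(y)e(Q(y)z),$$
where
$$\Phi(y)=\sum_{x\in\La/c\La}e\Bigl(\frac{aQ(x)+\langle x,y\rangle+MQ(y)}c\Bigr).$$
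For $p\mid c$ and $w\in\La_p^\#$, translating the $p$-component of $x$ by $cw$ multiplies this sum by $e_p(\langle w,y\rangle)$. Hence $\Phi(y)=0$ unless $y\in\La^{(M)}$. For $y\in\La^{(M)}$, the substitution $x\mapsto x-My$ gives $\Phi(y)=\Phi(0)$.

The sum over $y$ is thus $\Phi(0)\theta_{\La^{(M)}}(z/M)$. In particular $\Phi(0)\ne0$, and $\Phi(0)$ depends only on the genus. So a single invertible linear map sends $\theta_{\La'}$ to $\theta_{\La'^{(M)}}$ for every $\La'$ in the genus. It sends $\cE_\La$ to $\cE_{\La^{(M)}}$, and both assertions follow.
\end{proof}

We need some numerical bounds. The numbers $Z_m$ decrease, with $Z_9<1.07$ and $Z_{11}<1.03$. From $C_{m+2}=4\pi C_m/m$ one finds
\begin{equation}\label{numbers}
\begin{gathered}
C_9<336,\qquad C_m<537\ \ (m\ge9),\qquad C_m<434\ \ (m\ge17),\\
C_m<379\ \ (m\ge18),\qquad C_m<1.8\ \ (m\ge34).
\end{gathered}
\end{equation}

\begin{proposition}\label{small}
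Let $\La$ be exact, smooth at every prime, and of rank $m\ge11$. Then $m\le33$, and every prime factor of $\Delta$ is at most $7$. If $m\ge17$, every prime factor of $\Delta$ is at most $3$.
\end{proposition}

\begin{proof}
The number $\rho_\La(1)=r_\La(1)$ is positive and even. By Lemma \ref{basic} (i) we get $2\le C_mZ_m$, so $m\le33$.

Let $p$ be an odd prime factor of $\Delta$. By \eqref{dualdet} and Lemma \ref{dual}, after taking the partial dual at $p$ if necessary, we may assume $v_p(\Delta)\ge m/2$. The lattice is still exact, primitive, and smooth at all other primes. So whenever $\beta_p(n)>0$,
$$2\le\rho_\La(n)\le C_mZ_m\,n^{m/2-1}|\Delta|_p^{1/2}\beta_p(n).$$
We now apply Lemma \ref{basic} (ii). If $s_p\ge2$, take $n=1$. If $s_p=1$, then $v_p(\Delta)\ge m-1$, and we take $n=1$ or $n=n_p$, the least quadratic non-residue modulo $p$. We conclude that
\begin{equation}\label{two}
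2\le C_mZ_m(1+p^{-1})p^{-m/4}\qquad\text{or}\qquad 1\le C_mZ_m(n_p/p)^{m/2-1}p^{-1/2}.
\end{equation}

For $p\ge11$ we have $n_p/p<0.302$, because $n_{11}=n_{13}=2$ and $n_p<\sqrt p+1$. As $C_mZ_m<554$, the right sides in \eqref{two} are less than $0.83$ and $0.77$. For $p\in\{5,7\}$ and $m\ge17$ we have $n_p/p\le3/7$ and $C_mZ_m<448$, and the right sides are less than $0.58$ and $0.35$. Both cases are impossible.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pmain}

We begin with the examples.

\begin{proposition}\label{exist}
For $m\le10$ and for $m=12,14,15,16$, there is a genus of rank $m$ in which every lattice is exact.
\end{proposition}

\begin{proof}
We refer to \cite{CS} for the standard facts on lattices used here. The sum of $m\le8$ squares has class number one. The genera of $D_{12}$ and $E_8\oplus E_8$ have levels $2$ and $1$, and $S_6(\Gamma_0(2))=S_8(\mathrm{SL}_2(\zz))=0$. This settles $m=12$ and $16$.

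For $m=9,10,14,15$ let $R$ be $E_7,E_6,A_2,A_1$ respectively, and let $K$ be the orthogonal complement of $R$ in $E_8\oplus E_8$. Any lattice in the genus of $K$ has the same discriminant form as $K$, so it can be glued to $R$. It is therefore the complement of a copy of $R$ in an even unimodular lattice $U$ of rank $16$. Here $U$ is $E_8\oplus E_8$ or $D_{16}^+$, and $\mathrm{Aut}\,U$ is transitive on the copies of $R$ in $U$.

Since $D_{16}^+$ contains neither $E_6$ nor $E_7$, the class number is one for $m=9,10$. For $m=14,15$, the number of representations by $U$ of $R\perp nz^2$ is $r_{R^\perp}(n)$ times the number of representations of $R$. By Igusa \cite{Igusa} and Kneser \cite{Kneser}, the two lattices $U$ represent each form of rank at most $3$ equally often. Hence the two complements have the same theta series.
\end{proof}

In the rest of this section $\La$ is exact and smooth at every prime, so Proposition \ref{small} applies when $m\ge 11$. For a primitive real character $\chi$ of conductor $f$ with $\chi(-1)=(-1)^k$, the functional equation reads
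\begin{equation}\label{fe}
|L(1-k,\chi)|=2f^{k-1/2}L(k,\chi)/C_{2k}.
\end{equation}
The special values quoted below can be computed from $L(1-k,\chi)=-k^{-1}f^{k-1}\sum_{a=1}^f\chi(a)\mathbf B_k(a/f)$, where $\mathbf B_k$ is the Bernoulli polynomial. In particular,
\begin{equation}\label{Lthree}
|L(1-k,\chi_{-3})|=\frac{1618}{27},\ \frac{3694}3,\ \frac{111202}3,\ \frac{13842922}9\qquad(k=9,11,13,15).
\end{equation}

\begin{proposition}\label{even}
If $m$ is even, then $m\le16$.
\end{proposition}

\begin{proof}
Suppose that $m=2k\ge18$. Then $k\le16$, and $\Delta$ has no prime factor other than $2$ and $3$. So $f\in\{1,3,4,8,12,24\}$. Put
$$X=2^{k-1},\quad Y=3^{k-1},\quad \epsilon=\psi_3(2),\quad\delta=\psi_2(3),\quad \mathcal L=L(1-k,\chi).$$
Let $n=2^a3^b$. Hilbert reciprocity gives $\psi_2(n)=\psi_3(n)=\epsilon^a\delta^b$, and $\beta_q(n)=1-\chi(q)q^{-k}$ for primes $q\ge5$. By \eqref{siegel}, \eqref{fe} and Lemma \ref{evenlocal}, for all large $a$ and $b$ we have
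$$\rho_\La(2^a3^b)=u_0+u_1(\epsilon X)^a\delta^b+u_2\,\epsilon^a(\delta Y)^b+u_3X^aY^b,$$
where the $u_i$ are constants and
$$u_0=\frac{\pm2}{\mathcal L\,(1-\chi(2)X)(1-\chi(3)Y)}.$$
If $P\in\zz[x,y]$ vanishes at $(\epsilon X,\delta)$, $(\epsilon,\delta Y)$ and $(X,Y)$, then $P(1,1)u_0$ is an integral combination of these values of $\rho_\La$. Hence it is an even integer. Also, \eqref{numbers}, \eqref{fe} and $L(k,\chi)>0.99$ give $|\mathcal L|>f^{k-1/2}/192$. We distinguish four cases.

Case 1: $f=12$ or $24$. Here $\epsilon=-1$. Taking $P=(x^2-X^2)(x+1)$ gives $2(X^2-1)/\mathcal L\in\zz$. But $|\mathcal L|>X^2Y/192>2X^2$.

Case 2: $f=4$ or $8$. Here $\epsilon=1$ and $\delta=\chi(3)$. Taking $P=(x-X)(y-\delta Y)$ gives $(X-1)/\mathcal L\in\zz$. But $|\mathcal L|>X^2/96>X$.

Case 3: $f=3$. Here $k$ is odd, $\epsilon=\chi(2)=-1$ and $\delta=1$. Taking $P=(x+X)(y-Y)$ gives $(Y-1)/\mathcal L\in\zz$. But the numerators in \eqref{Lthree} do not divide $6560$, $59048$, $531440$, $4782968$ respectively.

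Case 4: $f=1$. Here $k$ is even and $\Delta$ is a square. Taking $P=(x-X)(y-Y)$ gives $1/\zeta(1-k)\in\zz$. This excludes $k=12$ and $16$, where the numerators are $691$ and $3617$. So $k=10$ or $14$, and $2/|\zeta(1-k)|$ is $264$ or $24$.

By Lemma \ref{nonsplit} we can write $\{2,3\}=\{p,p'\}$ with $h_p=-1$. Let
$$\ell=31,\ 11,\ 127,\ 1093\qquad\text{for}\qquad(k,p)=(10,2),\ (10,3),\ (14,2),\ (14,3).$$
In each case $p$ has odd order $k/2$ modulo $\ell$, we have $\ell\nmid1+p'^{\,k-1}$, and
\begin{equation}\label{negative}
v_\ell\bigl(2/\zeta(1-k)\bigr)<v_\ell(p^k-1).
\end{equation}
(For $\ell=11$, note that $3^5-1=2\cdot11^2$.)

Let $n_0\in\zz_p$ be non-zero, with $v_p(n_0)=a$. By Dirichlet's theorem there is a prime $q\equiv1\pmod\ell$ such that $p^aq/n_0$ is the square of a $p$-adic unit. Let $n=p^aq\,p'^{\,2j}$. Then $\beta_q(n)=(1-q^{-k})(1+q^{1-k})$, so
$$\rho_\La(n)=\frac2{|\zeta(1-k)|}\cdot\frac{n^{k-1}(1+q^{1-k})}{\sqrt\Delta}\cdot\frac{\beta_p(n_0)}{1-p^{-k}}\cdot\frac{\beta_{p'}(n)}{1-p'^{\,-k}}.$$
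The second factor is an $\ell$-adic unit. By Lemma \ref{evenlocal}, the values of the last factor at two consecutive large $j$ differ by an element of $\pm p'^{\,\zz}(1+p'^{\,k-1})$. So one of them has $v_\ell\le0$. Since $\rho_\La(n)$ is an integer, \eqref{negative} forces $\beta_p(n_0)\equiv0\pmod\ell$.

As $n_0$ was arbitrary, \eqref{fourier} gives $G(x)\equiv1\pmod\ell$ for all $x$. But $G(x)\in-p^{\zz}$ for large $|x|_p$, by \eqref{weil}. This is impossible, because $p$ has odd order modulo $\ell$.
\end{proof}

In odd rank we work within one square class at a time.

\begin{lemma}\label{global}
Let $m=2\lambda+1\ge5$, and let $D$ be a fundamental discriminant, possibly $1$, of sign $(-1)^\lambda$. Let $S$ be a finite set of primes containing those that divide $2\Delta D$, and let $\ell\notin S$ be a prime. For each $p\in S$ choose $n^{(p)}\in\zz_p$ with $\kappa n^{(p)}\in D\,\qq_p^{\times2}$. Then $\eta_p(n^{(p)})=\chi_D(p)$, and
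$$v_\ell\Bigl(\frac{L(1-\lambda,\chi_D)}{\zeta(1-2\lambda)}\Bigr)+\sum_{p\in S}v_\ell\bigl(\tb_p(n^{(p)})\bigr)\ge0.$$
\end{lemma}

\begin{proof}
The first assertion is the definition of $\eta_p$. Put $n=\prod_{p\in S}p^{v_p(n^{(p)})}$. The integer $\kappa Dn$ is positive and has even valuation at every prime, so it is a square. Hence $n/n^{(p)}$ is the square of a $p$-adic unit for $p\in S$. For $q\notin S$ we have $\beta_q(n)=1+\chi_D(q)q^{-\lambda}$, that is, $\tb_q(n)=1$. The duplication formula gives $C_mC_{2\lambda}/C_{4\lambda}=2^{2\lambda-1/2}$. So \eqref{siegel} and \eqref{fe} yield
$$\rho_\La(n)=\Bigl(\frac{4n}{|D|}\Bigr)^{\lambda}\Bigl(\frac{|D|}{2\Delta n}\Bigr)^{1/2}\,\Bigl|\frac{L(1-\lambda,\chi_D)}{\zeta(1-2\lambda)}\Bigr|\prod_{p\in S}\tb_p(n^{(p)}).$$
The first two factors are rational $\ell$-adic units, and $\rho_\La(n)$ is an integer.
\end{proof}

\begin{proposition}\label{odd}
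If $m$ is odd and $m\ge13$, then $m=15$.
\end{proposition}

\begin{proof}
Suppose not. By Proposition \ref{small}, either $\lambda=6$ and we may take $S=\{2,3,5,7\}$, or $8\le\lambda\le16$ and we may take $S=\{2,3\}$. Let $D=1$ for even $\lambda$ and $D=-3$ for odd $\lambda$. The table gives a prime factor $\ell$ of the numerator of $\zeta(1-2\lambda)$, and the numerator $w$ of $|L(1-\lambda,\chi_D)|$.
$$\begin{array}{c|cccccccccc}
\lambda&6&8&9&10&11&12&13&14&15&16\\ \hline
\ell&691&3617&43867&283&131&103&657931&9349&1721&37\\
w&1&1&1618&1&3694&691&111202&1&13842922&3617
\end{array}$$
In each column, $\ell$ divides neither $w$ nor any of the numbers $1-\chi_D(p)p^{\lambda-1}$ with $p\in S$. By Lemma \ref{oddlocal}, we can choose each $n^{(p)}$ so that $v_\ell(\tb_p(n^{(p)}))\le0$. This contradicts Lemma \ref{global}.
\end{proof}

\begin{proposition}\label{eleven}
We have $m\ne11$.
\end{proposition}

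\begin{proof}
Suppose that $m=11$, so $\lambda=5$, and let $S=\{2,3,5,7\}$. By Lemma \ref{nonsplit} and Proposition \ref{small}, there is $p\in S$ with $h_p=-1$. Let
$$\ell=31,\ 11,\ 71,\ 2801\qquad\text{for}\qquad p=2,\ 3,\ 5,\ 7.$$
Then $p$ has order $5$ modulo $\ell$, and $\ell\nmid q^4\pm1$ for all $q\in S$. Also $\zeta(-9)=-1/132$ and $v_\ell(132)<v_\ell(p^5-1)$. We use the values
$$\begin{array}{c|cccccccc}
D&-3&-4&-7&-8&-20&-24&-40&-56\\ \hline
L(-4,\chi_D)&2/3&5/2&32&57&3522&7970&79042&362340.
\end{array}$$

Let $D$ be one of these, with $\chi_D(p)\ne1$ and $v_\ell(L(-4,\chi_D))=0$. On the corresponding square class, $\tb_p$ is $\beta_p/(1-p^{-5})$ or $\beta_p/(1-p^{-10})$. Apply Lemma \ref{global}, using Lemma \ref{oddlocal} at the other three primes of $S$. We obtain
\begin{equation}\label{vanish}
\beta_p(n)\equiv0\pmod\ell\qquad\text{for all }n\in\zz_p\text{ with }\kappa n\in D\,\qq_p^{\times2}.
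\end{equation}

Case 1: $p$ is odd. For $p=3,5,7$, take $D=-4,-3,-4$ if $v_p(\kappa)$ is even, and $D=-3,-20,-7$ if $v_p(\kappa)$ is odd. Then \eqref{vanish} applies to some unit $n$. Since $s_p\ge2$, Lemma \ref{basic} (ii) gives $1\pm p^{-\lfloor s_p/2\rfloor}\equiv0\pmod\ell$. As $p$ has order $5$, the sign is negative and $\lfloor s_p/2\rfloor=5$. So either $\La_p$ is unimodular, or its unimodular component is hyperbolic of rank $10$. In both cases $h_p=1$, a contradiction.

Case 2: $p=2$. The seven discriminants other than $-7$ represent the seven non-trivial square classes of $\qq_2^\times$, and their $L$-values are prime to $31$. Hence $\beta_2(n)\equiv0\pmod{31}$ whenever $\kappa n$ is not a square. If $Q$ vanishes on $\mathcal R$, the argument of Case 1 applies.

Otherwise, translation by a vector of $\mathcal R$ on which $Q$ is odd shows that $Q$ is odd on exactly half of $\La_2$. So $\beta_2$ does not vanish modulo $31$ on all units, and the square class of $\kappa$ contains a unit. Dividing the form on $\La_2$ by this unit does not change $h_2$. We may therefore assume that $\kappa$ is a square in $\qq_2$, and that $\beta_2\equiv0$ off the squares. All congruences below are modulo $31$.

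Let $b_t\in\zz[1/2]$ be the measure of $\{v\in\La_2;\ Q(v)\in4^t(1+8\zz_2)\}$, and put $R_t=1-\sum_{j<t}b_j$. Then $b_0\equiv R_1\equiv1/2$. The mean of $e_2(yu)$ over $u\in1+8\zz_2$ is $e_2(y)$ if $v_2(y)\ge-3$, and is $0$ otherwise. With $\xi=e(1/8)$, formula \eqref{fourier} therefore gives, for $t\ge1$,
\begin{equation}\label{twoadic}
G(2^{-2t})\equiv R_t+b_{t-1}\,i,\qquad G(2^{-2t-1})\equiv(R_t-2b_t)+b_{t-1}\,\xi.
\end{equation}

The lattice $\La_2$ is an orthogonal sum of unary forms and of multiples of $xy$ and $x^2+xy+y^2$. The Gauss sums of the binary summands are rational. Those of the unary summands are $0$, $1$, $2^{-j}(1\pm i)$, or $2^{-j}$ times an odd power of $\xi$. Hence every value of $G$ lies in $\qq(i)\cup\xi\,\qq(i)$. In the basis $1,i,\xi,i\xi$ of $\zz[1/2,\xi]$, its coefficients at $1$ and at $\xi$ cannot both be non-zero.

By \eqref{twoadic}, $b_{t-1}\not\equiv0$ thus implies $R_t\equiv2b_t$. Since $R_{t+1}=R_t-b_t$, induction gives $b_{t-1}\equiv R_t\equiv2^{-t}$ for all $t\ge1$. Consequently
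$$G(2^{-2t})\equiv2^{-t}(1+i).$$
On the other hand $G^0(2^{-2t})=2^{-11t}(1+i)$, so \eqref{model} and $h_2=-1$ give $G(2^{-2t})\in-2^{\zz}(1+i)$ for large $t$. This is impossible, because $-1$ is not a power of $2$ modulo $31$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Proposition \ref{exist}. Non-existence follows from Lemma \ref{watson} and Propositions \ref{even}, \ref{odd} and \ref{eleven}.
\end{proof}

\section{Proof of Theorem \ref{newforms}}\label{pnew}

We bound the positive generator of $I(\La)$ from below and from above. Here $\La$ is primitive of rank $m\ge4$, and $\omega(n)$ is the number of distinct prime factors of $n$. All implied constants, and the positive constants $c$ and $C$, are absolute and effective.

\begin{lemma}\label{lower}
Every non-zero $t\in I(\La)$ satisfies $|t|\ge(c\,m^{1/2}N^{1/10})^m$.
\end{lemma}

\begin{proof}
By \eqref{dualdet} and Lemma \ref{dual}, we may assume $\Delta\ge N^{m/2}$. Let $P$ be the product of the odd primes with $s_p=1$. Then also $\Delta\ge P^{m-1}$, so
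$$\sqrt\Delta\ge P^{(m-1)/4}N^{m/8}.$$

We look for a small $n$ prime to $2N$ with $\rho_\La(n)>0$. It suffices that $n$ is congruent modulo $8$ to a fixed odd value of $Q$ and has a prescribed Legendre symbol at each $p\mid P$. Detect these conditions with the $2^{\omega(P)+2}$ real characters modulo $8P$, and sum over the $n\le X$ prime to $2N$. The principal character gives $X\phi(2N)/(2N)+O(2^{\omega(N)})$. By M\"obius inversion and the P\'olya--Vinogradov inequality, every other character gives $O(2^{\omega(N)}P^{1/2}\log8P)$. Hence there is such an $n$ with $n\ll N^{1/50}P^{1/2}$.

For this $n$ we have $\beta_2(n)\le8$, because $\beta_2$ is constant on $n+8\zz_2$. Lemma \ref{basic} (ii) gives $\beta_p(n)\le2$ for odd $p\mid N$, and $\beta_p(n)\le1+p^{-2}$ for $p\nmid2nN$. For $p\mid n$ the lattice $\La_p$ is unimodular, so its primitive densities are at most $1+p^{-1}$, and $\beta_p(n)\le(1+p^{-1})/(1-p^{2-m})\le2$. Thus $\prod_p\beta_p(n)\ll2^{\omega(nN)}\ll N^{1/25}$. By \eqref{siegel} and Stirling's formula,
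$$0<\rho_\La(n)\le(Cm^{-1/2})^mN^{m/100+1/25-m/8}\le(Cm^{-1/2}N^{-1/10})^m.$$
Since $t\rho_\La(n)$ is a non-zero integer, the lemma follows.
\end{proof}

For a prime $q\nmid2N$, let $H_q$ be the Hecke operator $T_q^2$ if $m=2k$, and $T_{q^2}$ if $m$ is odd. We use the following known facts.
\begin{itemize}
\item[(a)] The form $H_q\theta_\La$ differs from the sum of the theta series of the $q$-neighbours of $\La$ by an integer multiple of $\theta_\La$. So $H_q$ preserves the $\zz$-span of the theta series in the genus. Moreover $H_q\cE_\La=\mu_q\cE_\La$, where $\mu_q=(1+\chi(q)q^{k-1})^2$ if $m=2k$, and $\mu_q=1+q^{m-2}$ if $m$ is odd. These are Eichler's commutation relation and its average over the genus \cite{Eichler,Wal1,Wal2}.
\item[(b)] On the eigenspace of a newform $F=\sum a_F(n)e(nz)$, the operator $H_q$ acts by $a_F(q)^2$ if $m$ is even and by $a_F(q)$ if $m$ is odd. By Deligne's bound \cite{Deligne}, this eigenvalue has absolute value at most $4q^{m/2-1}$.
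\end{itemize}

\begin{lemma}\label{upper}
Let $q\ge7$ be a prime not dividing $N$. Then $I(\La)$ contains a non-zero $t$ with $|t|\le(Cq^{\nu(\La)})^m$.
\end{lemma}

\begin{proof}
Let $F$ run over the $\nu(\La)$ newforms without CM that occur in $\theta_\La-\cE_\La$. Let $\alpha_F$ be the corresponding eigenvalue of $H_q$, and put $P(x)=\prod_F(x-\alpha_F)$. Since $\theta_\La-\cE_\La$ has rational coefficients, this set of newforms is Galois stable, so $P\in\zz[x]$. By (b) and $q\ge7$ we have $|\alpha_F|<\mu_q$. Hence
$$0<|P(\mu_q)|\le(2\mu_q)^{\nu(\La)}\le q^{m\nu(\La)}.$$

Only newforms with CM occur in $P(H_q)(\theta_\La-\cE_\La)$, and the discriminants of their CM fields divide $N$. Let $p$ be any prime such that $-p$ is the square of a unit modulo $8N$. Then $p$ is inert in all these fields, so $H_p$ annihilates the remaining components. Therefore
$$H_pP(H_q)\theta_\La=\mu_pP(\mu_q)\cE_\La,$$
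and $\mu_pP(\mu_q)\in I(\La)$ by (a).

For these $p$ we have $\mu_p=(1-(-p)^j)^2$ with $j=k-1$ if $m=2k$, and $\mu_p=1-(-p)^j$ with $j=m-2$ if $m$ is odd. Let $w$ be the greatest common divisor of all the numbers $1-(-p)^j$. Then $w^2P(\mu_q)\in I(\La)$.

By Dirichlet's theorem, $-p$ runs through all squares of units modulo $w$. So every unit $u$ modulo $w$ satisfies $u^{2j}\equiv1$. Thus the odd part of $w$ divides $2^{2j}-1$, and its $2$-part divides $3^{2j}-1$. Hence $w\le36^m$, and $t=w^2P(\mu_q)$ has the required size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{newforms}]
The least prime $q\ge7$ not dividing $N$ satisfies $q\ll\log3N$, by Chebyshev's estimate. Compare Lemmas \ref{lower} and \ref{upper} for this $q$, and take $m$-th roots.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
(i) If $\nu(\La)$ is bounded, Theorem \ref{newforms} bounds $N$ and then $m$. Since $\Delta\mid N^m$, only finitely many classes remain.

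(ii) For $m\ge4$ use (i). An exact ternary lattice represents every integer that its genus represents, and Watson \cite{W54} proved that only finitely many primitive ternary lattices have this property.

(iii) By Serre \cite[Th\'eor\`eme 17]{Serre}, a cusp form of integral weight at least $2$ that is not a linear combination of CM forms has a positive proportion of non-zero coefficients. Apply (i) with $\nu_0=0$.
\end{proof}

\section{Proof of Theorem \ref{triangular}}\label{ptri}

Suppose that $m\ge9$, and choose a counterexample $\mathbf a$ of length $m$ with $a_1\cdots a_m$ minimal. Then $\gcd(a_1,\dots,a_m)=1$, so some $a_i$ is odd. Let $\beta_p$ be the densities of $Q=\sum a_ix_i^2$.

Siegel's formula holds for cosets of lattices \cite{Sh04}. It shows that the $n$-th coefficient $\rho^*(\mathbf a;n)$ of the Eisenstein component is given by \eqref{siegel}, with $\Delta=2^ma_1\cdots a_m$ and with the density at $2$ computed on vectors whose entries are all odd. These vectors have measure $2^{-m}$, and $Q$ distributes them uniformly over $\sum a_i+8\zz_2$. Hence, for positive $n\equiv\sum a_i\pmod8$,
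\begin{equation}\label{tri}
N^*(\mathbf a;n)=\rho^*(\mathbf a;n)=C_m(n/8)^{m/2-1}\prod_{p\ne2}|\Delta|_p^{1/2}\beta_p(n).
\end{equation}

Suppose that $Q$ is not smooth at an odd prime $p$. Then at most two of the $a_i$ are prime to $p$, and $p\mid Q(x)$ forces the corresponding $x_i$ to be divisible by $p$. Define $\mathbf a'$ by multiplying these $a_i$ by $p$ and dividing the others by $p$. As in Lemma \ref{watson}, we have $N^*(\mathbf a';n)=N^*(\mathbf a;pn)$ and $\rho^*(\mathbf a';n)=\rho^*(\mathbf a;pn)$. So $\mathbf a'$ is a counterexample with smaller product. It follows that $Q$ is smooth at every odd prime.

Now take $1\le n\le8$ with $n\equiv\sum a_i\pmod8$. By \eqref{tri}, Lemma \ref{basic} (i) and \eqref{numbers},
$$0<N^*(\mathbf a;n)\le C_mZ_m<2^m.$$
But the $2^m$ changes of sign act freely on the solutions in odd integers, so $2^m$ divides $N^*(\mathbf a;n)$. This contradiction proves the theorem. \qed

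\end{document}
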